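# On fundamental groups of degeneratable surfaces: a proof without braid monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Friedman and Teicher says that the branch curve group of an embedded-degeneratable surface of degree $n$ is a quotient of $\widetilde B_n^{(2)}$, provided enough local groups are of the same kind. We prove it by moving the projection instead of regenerating the branch curve. We also show that the theorem needs the implicit convention that the central fibre is a triangulated surface.

## 1. Introduction

A generic projection presents a smooth surface $S\subset\mathbb P^N$ of degree $n$ as a cover of the plane, branched along a curve $B$. The group $G=\pi_1(\mathbb C^2-B)$ is a deformation invariant of the polarized surface. It is usually computed by degenerating $S$ to a union of planes and regenerating the braid monodromy of the resulting line arrangement.

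Moishezon [Mo] treated $\mathbb P^1\times\mathbb P^1$ in this way, Moishezon and Teicher [MT] a Veronese surface, and Robb [Ro] complete intersections. Auroux, Donaldson, Katzarkov and Yotov [ADKY] observed that in sufficiently ample examples $G$ is a quotient of one virtually solvable group $\widetilde B_n^{(2)}$. Friedman and Teicher [FT] gave a numerical criterion for this. Their argument assembles $G$ from local groups along a spanning tree, using the braid monodromy at the various singular points.

Our goal is a proof of that criterion with no braid monodromy factorization, regeneration rules or spanning tree. An Euler characteristic count shows that $S$ is simply connected and generically cut out by quadrics. After that we forget the degeneration. We find one relation in the family $u^2+av=c_1,\ v^2+bu=c_2$, and spread it over $G$ by moving the projection along a line.

Working in the space of all linear sections is an idea of Dolgachev and Libgober [DL] and of Shimada [Sh], whose paper is the closest to ours in method. Lemma 2.6 is a local form of his Zariski–van Kampen theorem. We also borrow arguments from Nori [No] and from Oka and Sakamoto [OS].

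Section 2 contains the statement and its proof. Section 3, which the proof does not use, gives a counterexample when the central fibre is an arbitrary union of planes.

## 2. Planar degenerations and the group $G$

### 2.1. Notations

We write $x^y=y^{-1}xy$. Let $\widetilde B_n$ be the braid group, with generators $\sigma_i$, modulo the commutators of half-twists whose paths cross transversally once. Let $\widetilde B_n^{(2)}\subset \widetilde B_n\times\widetilde B_n$ consist of the pairs with equal degrees and equal permutations. We use two facts going back to Moishezon [ADKY, Lemmas 3.1–3.4 and §4].

* **(M1)** $\widetilde B_n^{(2)}$ is an extension of $\mathrm{Sym}_n$ by a nilpotent group. It is obtained from $\widetilde B_n$ by adjoining $u_1,\dots,u_{n-1}$ and a central element $\eta$, with the relations
$$\eta^2=1,\qquad u_i^{\sigma_i}=u_i^{-1}\eta,$$
$$u_j^{\sigma_i}=u_iu_j,\quad [u_i,u_j]=\eta\quad(|i-j|=1),\qquad [\sigma_i,u_j]=[u_i,u_j]=1\quad(|i-j|\ge2).$$
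* **(M2)** In $\widetilde B_n$, half-twists with disjoint endpoints commute. The half-twists with endpoints $1,2$ are the elements $\sigma_2^{2k}\sigma_1\sigma_2^{-2k}$.

The curve $B$ is irreducible. Its singularities are nodes, lying under two simple ramification points, and cusps, lying under one double ramification point [CF]. Thus its meridians form one conjugacy class, which generates $G$. The group does not change if we deform $S$ or complete its linear system.

### 2.2. Conditions on the degeneration

**Definition 2.1** ([FT]). The surface $S$ is *embedded-degeneratable* if the following hold.

1. It belongs to an embedded flat family $S_t$, smooth for $t\neq0$, with $S_0$ a union of planes.
2. Away from the singular points of the limit branch curve, the nearby branch curves have only simple branch points over a generic line.
3. The branch curves degenerate two-to-one.
4. In the graph of double lines of $S_0$, every boundary vertex has an interior neighbour.

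The figures, the Euler characteristic count and the proof in [FT, §2] treat $S_0$ as a triangulated surface with a planar graph. We read this as follows.

**Convention.** $(S_0,\mathcal O(1))$ is the Stanley–Reisner scheme of a triangulated compact surface $\Sigma$, possibly with boundary: it has one coordinate for each vertex and one coordinate plane for each triangle. The graph of double lines is planar, and "interior" means interior to $\Sigma$.

**Notation 2.2.** There are $\ell=\frac12\deg B$ double lines, and $v(p)$ of them pass through the vertex $p$. The *local group* $G_p$ is the fundamental group of the complement of the branch curve of $S_t$ in a small ball around the image of $p$, for small $t\ne0$. Let $Q$ be the set of $p$ such that $v(p)\ge4$ and $G_p$ is a quotient of $\widetilde B^{(2)}_{v(p)}$. Put $m=|Q|$.

### 2.3. The main theorem

**Theorem 2.3** (Friedman–Teicher). *If $S$ is embedded-degeneratable and $\ell-m\le n-1$, there is an epimorphism $\widetilde B_n^{(2)}\to G$.*

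The local epimorphisms need not respect any generators, and nothing is assumed about the smoothing at the other vertices. We deduce the theorem from a statement about $S$ alone.

**Theorem 2.4.** *Let $S\subset\mathbb P^N$ be a smooth simply connected surface of degree $n\ge5$, not covered by lines. Suppose that near some point $S$ is cut out, as a scheme, by quadrics. Then there is an epimorphism $\widetilde B_n^{(2)}\to G$.*

In particular, $G$ is virtually solvable for every sufficiently high multiple of an ample class on a simply connected surface, a question raised in [ADKY, §3].

### 2.4. Proof of the main theorem

#### 2.4.1. Reduction to Theorem 2.4

A boundary vertex $p$ lies on $v(p)+1$ planes, so monodromy maps $G_p$ onto $\mathrm{Sym}_{v(p)+1}$. For $v(p)\ge4$, (M1) shows that this is not a quotient of $\widetilde B^{(2)}_{v(p)}$. Hence $Q$ consists of interior vertices. If there are $m_0$ interior vertices, then
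$$1\le n-\ell+m=\chi(\Sigma)-(m_0-m).$$
A triangulated $\mathbb{RP}^2$ has $3m_0-3$ edges, too many for a planar graph. So $\Sigma$ is a disc with $m=m_0$, or a sphere with $m\ge m_0-1$.

The cases $n\le2$ are trivial. Otherwise Condition (4) gives $Q\neq\emptyset$, so $n\ge4$. If $n=4$, all double lines pass through one point $p\in Q$, and $G$ is a quotient of $G_p$ by the Zariski–Lefschetz theorem. Assume now that $n\ge5$.

By Hochster's formula [AC, Theorem 2.2], $H^i(\mathcal O_{S_0})=H^i(\Sigma,\mathbb C)$. Moreover, for $k\ge1$ the sheaf $\mathcal O_{S_0}(k)$ has no higher cohomology, and its sections are the forms of degree $k$ in the vertex coordinates. So we may embed the family by its complete linear system, and every quadric through $S_0$ extends to $S_t$.

We also get $q(S)=0$. For a hyperplane section $H$, the number $-K\cdot H=3n-2\ell$ counts the boundary edges. For the disc it is positive, and $S$ is rational by Castelnuovo's criterion. For the sphere it vanishes and $p_g=1$, so $S$ is a K3 surface. In both cases $S$ is simply connected. Its sectional genus $\ell-n+1$ is positive, hence different from $q(S)$, so $S$ is not covered by lines.

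Next we find a triangle contained in no complete subgraph $K_4$ of the 1-skeleton. Draw the skeleton in the plane so that all vertices off the outer boundary lie in $Q$. If there is a $K_4$, take one enclosing the fewest triangles. Its central vertex has valence at least four, so it has a neighbour strictly inside one of the three inner regions. By minimality this neighbour lies in no $K_4$, and any triangle containing it will do.

Every vertex $r$ outside this triangle is non-adjacent to some vertex $i$ of it. The corresponding quadrics $z_rz_i$ have $N-2$ independent differentials at a general point of the triangle's plane. This persists on $S_t$, so Theorem 2.4 applies. ∎

#### 2.4.2. Moving the projection

From now on $S$ is nondegenerate and satisfies the hypotheses of Theorem 2.4. It is a component of an intersection of $N-2$ quadrics, so $n\ge5$ forces $N\ge5$.

Let $S^\circ$ be the dense open set of points that lie on no line of $S$ and near which quadrics cut out $S$. No line through $s\in S^\circ$ lies in all the quadrics through $S$. This has two consequences.

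* **(Q1)** No line through $s$ meets $S$ in length three or more.
* **(Q2)** The tangent plane at $s$ meets $S$ only in $s$. The quadratic parts of the hyperplane sections singular at $s$ have no common factor.

For (Q2), restrict the quadrics to the tangent plane. They become cones with vertex $s$ and no common line. Up to sign, each is the quadratic part of the section of $S$ by that quadric's tangent hyperplane.

**Lemma 2.5.** *Among base-point-free nets of hyperplane sections, those with non-reduced branch curve have codimension at least two.*

*Proof.* We first show that non-reduced hyperplane sections have codimension at least four. Suppose they contain an irreducible family of dimension at least $N-3$, and let $C$ be a multiple component of its general member. Differentiating a local equation $\varphi^2\psi$ shows that the tangent space of the family consists of forms vanishing on $C$. So $C$ lies in a plane.

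If $C$ were fixed, one plane would be tangent to $S$ along $C$, whereas the Gauss map is finite [Za]. So $C$ moves, and it is a smooth conic by (Q1). The Hodge index theorem gives $C^2\le4/n<1$. Thus $C^2=0$, and $C$ moves with one parameter.

Therefore $N-3$ independent hyperplanes are tangent along $C$, and the tangent planes along $C$ lie in a $\mathbb P^3$. Take a quadric through $S$ not containing the plane of $C$. It cuts on this $\mathbb P^3$ a surface that is smooth and tangent to $S$ along $C$. Hence $N_{C/S}=\mathcal O_C(1)$, contradicting $C^2=0$.

Now let a net have a multiple branch component. If this is a line, the net contains a non-reduced section, which is a condition of codimension at least two. Otherwise the tangent lines of the component give a curve, inside the net, of sections that are worse than one-nodal.

Each component of the locus of such sections has codimension at least two, since Lefschetz pencils exist. The pairs (section in that component, net containing it) form an irreducible variety of dimension at most that of the space of nets. When the dimensions agree, it dominates that space, because a plane meets every subvariety of codimension two. In either case its positive-dimensional fibres lie over a set of codimension at least two. ∎

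Let $V$ be the space of linear forms. Fix a general $h\in V$, with section $H$, and put $X=S-H$. For $\lambda=(f,g)\in V^2$ let $Z_\lambda=S\cap\{f=g=0\}$. Define
$$\mathcal A=\{\lambda: Z_\lambda\subset X\},\qquad \Delta=\{\lambda\in\mathcal A: Z_\lambda\text{ is not reduced}\},\qquad \mathcal U=\mathcal A-\Delta .$$
Reduction modulo $h$ gives a trivial $\mathbb C^2$-bundle $\mathcal A\to\mathcal P$. The fibre through $\lambda$ meets $\Delta$ in the branch curve of $(f/h,g/h):X\to\mathbb C^2$.

By Lemma 2.5 this curve is reduced outside codimension two in $\mathcal P$. So every component of $\operatorname{Sing}\Delta$ of codimension two in $\mathcal A$ dominates $\mathcal P$. By [CF] we obtain:

* **(N)** Branches of $\Delta$ belonging to different multiple points of $Z_\lambda$ are transversal at the general points of their intersection.

**Lemma 2.6.** *Let $\mathcal U_\Omega$ be the part of $\mathcal U$ over a small ball $\Omega\subset\mathcal P$. The inclusion of a general fibre induces an isomorphism $G\to\pi_1(\mathcal U_\Omega)$.*

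*Proof.* The family has a constant section, and it is locally trivial over the complement $\Omega'$ of a hypersurface. Over $\Omega'$ its group is $G\rtimes\pi_1(\Omega')$. Restoring the missing fibres kills the small loops around general points of the hypersurface, and these normally generate $\pi_1(\Omega')$.

It remains to see that these loops act trivially on $G$. At such a point the branch curve is reduced, so some line through the base point meets it transversally in $\deg B$ points. This line stays transversal in nearby fibres, and it carries generators of $G$. ∎

These groups therefore form a local system on $\mathcal U$. So $\pi_1(\mathcal U)$ acts on $G$ and permutes the meridians. A loop in $\mathcal U_\Omega$ defines an element of $G$ and acts by conjugation. A loop running alongside the smooth part of $\Delta$ fixes the meridian around that part. Scaling $\lambda$ only rescales $\mathbb C^2$, so we may regard $\lambda$ as a point of $\mathbb P(V^2)$.

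A meridian exchanges two points of $Z_\lambda$, its *endpoints*, along a path in $X$. We call the homotopy class of this path its *arc*.

#### 2.4.3. Four points

Suppose $Z_\lambda$ has a curvilinear point of length $k\le4$ in $S^\circ$. By (Q1), its subscheme of length $k-1$ imposes independent conditions on $V$, so nearby pairs deform the point versally. The corresponding branch of $\Delta$ is then the discriminant of polynomials of degree $k$, times a smooth factor. Its local group is $B_k$.

Call $\lambda\in\mathcal A$ a *swallowtail* if $k=4$ and the other points of $Z_\lambda$ are simple. Call it *good* if $B_4\to G$ factors through $\widetilde B_4$. Goodness is constant in connected families of swallowtails.

**Lemma 2.7.** *There is a good swallowtail whose fourfold point imposes independent conditions on $V$.*

*Proof.* Let $s$ be a general point, and let $\lambda_0=(f,g)$ be a general pair of forms singular at $s$. By (Q2) and Bertini's theorem, $Z_{\lambda_0}$ is finite and reduced away from $s$. After linear changes, $f=u^2+\cdots$ and $g=v^2+\cdots$, where $u,v$ are affine coordinates. Nearby pairs induce the versal deformation (studied in [Kn])
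$$u^2+av=c_1,\qquad v^2+bu=c_2 .$$
The slice $a=1$ is the family $(u^2-c_1)^2+bu-c_2$ of all centred monic quartics, so its group is $B_4$. Scaling identifies the part $a\ne0$ with $\mathbb C^*$ times the slice. Restoring $a=0$ kills a loop of degree one in $\mathbb C^*$, so $B_4$ surjects onto the local group at $\lambda_0$.

On the plane $b=0,\ c_2=1$ the discriminant is the pair of lines $c_1=\pm a$, whose meridians commute. At $a=1,\ c_1=0$ the roots are $u=\pm1,\pm i$. The two meridians are the half-twists along $[-i,i]$ and $[-1,1]$, which cross once. Thus the local group is a quotient of $\widetilde B_4$, and by (M2) every swallowtail near $\lambda_0$ is good.

At a general point, the leading forms of the elements of $V$ are closed under differentiation, as one sees by differentiating with respect to the point [GH]. They include $1,u,v,u^2,v^2$, and $\dim V\ge6$. So they also include either $uv$ or, after possibly exchanging $u$ and $v$, a cubic $u^3+\beta v^3$. Call this form $e$.

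Consider the pairs $(f+\varepsilon v-\varepsilon^2c_1,\ g+\varepsilon bu-\varepsilon^2c_2)$. After the substitution $(u,v)\mapsto(\varepsilon u,\varepsilon v)$ and division by $\varepsilon^2$, they converge to the slice $a=1$. That slice is versal, so for small $\varepsilon$ they include a swallowtail whose rescaled fourfold point tends to $(u^2+v,v^2)$. On this scheme $1,u,v,e$ restrict to the basis $1,u,-u^2,\pm u^3$, and independence is an open condition. ∎

**Lemma 2.8.** *There are a curvilinear scheme $\xi$ of length three at a point $s\in S^\circ$, and a line $\Lambda\subset\mathbb P(V^2)$ of pairs vanishing on $\xi$, with the following property. For $\lambda\in\Lambda$, the scheme $Z_\lambda$ consists of $\xi$ and $n-3$ simple points of $X$, except at:*

* *(α) two good swallowtails;*
* *(β) finitely many points of $\mathcal A$ where multiple points appear away from $s$;*
* *(γ) finitely many points where one simple point crosses $H$ transversally.*

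*Proof.* Take a swallowtail $\lambda_1$ as in Lemma 2.7. Choose analytic coordinates in which its fourfold point is $(v,u^4)$, and put $\xi=(v,u^3)$. On the space $V(-\xi)$ of forms vanishing on $\xi$, the coefficients $f_v$ of $v$ and $f_3$ of $u^3$ are independent functionals. A pair in $V(-\xi)^2$ cuts out exactly $\xi$ at $s$ unless $f_vg_3-f_3g_v=0$. This quadric is irreducible and contains $\lambda_1$, so its general point is a good swallowtail.

The base locus of $V(-\xi)$ lies in $Z_{\lambda_1}$ and is finite. When $\lambda$ leaves the quadric near $\lambda_1$, the fourfold point splits into $\xi$ and a simple point which is not a base point. So the general $Z_\lambda$ is as stated, and $V(-\xi)$ is not composed with a pencil. Its general member is therefore irreducible, and the pairs with a common curve have codimension at least two.

Take a general line $\Lambda$ in $\mathbb P(V(-\xi)^2)$. Then move $h$ slightly, so that $H$ is general with respect to the curve swept out by the $Z_\lambda$. ∎

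#### 2.4.4. Relations among meridians

**Proposition 2.9.**

(a) *Meridians with disjoint endpoints commute.*

(b) *If meridians $x,y$ share exactly one endpoint, then $xyx=yxy$, and the meridians with the same arc as $x$ are the elements $y^{2k}xy^{-2k}$.*

*Proof.* **Step 1: fixing two points.** The triples $(s_1,s_2,\lambda)$, with $s_1\ne s_2$ in $X$ and $\lambda$ vanishing at both, form a projective bundle over $X^2-\text{diagonal}$. Those with $\lambda\in\mathcal U$ form a covering $\mathcal U_2$ of $\mathcal U$, whose complement is a divisor. By (Q1) and Bertini's theorem, a fibre meets $\mathcal U_2$ whenever $s_1$ or $s_2$ lies in $S^\circ$. So every component of the divisor dominates the base.

Over a Zariski open set the bundle and the divisor are locally trivial together, and this part carries all of $\pi_1(\mathcal U_2)$. Hence every conjugate of a small loop around a component is represented by a loop around that component in the general fibre. If $F$ is the image of the group of this fibre, we get the exact sequence (compare [No, Lemma 1.5])
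$$1\to F\to\pi_1(\mathcal U_2)\to\pi_1(X)^2\to1. \tag{1}$$
In particular, every homotopy class of paths between two distinct points of $Z_\lambda$ is the arc of a meridian.

**Step 2: following $\Lambda$.** Near each point of $\Lambda$, let $\Delta_s$ be the branch of the discriminant belonging to $s$. Call its meridians *local*. They are the images of the half-twists of $B_3$, or of $\widetilde B_4$ in case (α).

In cases (β) and (γ), let $W$ be the rest of the complement of $\mathcal U$. We claim that loops around $W$ fix all local meridians; the argument is a local version of [OS]. Choose a polydisc in which $\Delta_s$ is a cylinder in the direction of $\Lambda$, and in which $W$ is finite over the remaining coordinates. The group of the complement is generated by $B_3$ and by the normal subgroup of loops around $W$.

This normal subgroup is carried by any disc parallel to $\Lambda$ that avoids $\Delta_s$ and is transversal to $W$. By (N), or by the transversality in (γ), we may take the disc alongside a disc in the smooth part of $\Delta_s$ which is itself transversal to $W$. So the subgroup fixes one local meridian. Being normal, it fixes them all.

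Now choose a general pair $s_1,s_2$ close to the length-two subscheme of $\xi$. Choose a general line $\Lambda'$ of pairs vanishing at $s_1,s_2$, close to $\Lambda$. By the Zariski–Lefschetz theorem, $\Lambda'\cap\mathcal U$ carries $F$.

Along $\Lambda'$, let $M$ be the set of local meridians with endpoints $s_1,s_2$. The definitions of $M$ agree on overlapping neighbourhoods: by (M2), passing from $B_3$ to $\widetilde B_4$ adds no half-twist with these endpoints. Together with the claim, this shows that $M$ is invariant under $F$. At a base point near a swallowtail,
$$M=\{y^{2k}xy^{-2k}:k\in\mathbb Z\},$$
where $x$ and $y$ have endpoints $s_1,s_2$ and $s_2,s_3$, and $xyx=yxy$.

**Step 3: proof of (a).** Let $z$ be a meridian whose endpoints avoid $s_1,s_2$. By Step 1, its image is conjugate in $F$ to a loop in $\Lambda'$ around a collision of two other points. Such a loop either goes around $W$, or is a half-twist of $\widetilde B_4$ avoiding $s_1,s_2$. In both cases it fixes $M$ pointwise. Hence $z$ commutes with $x$. All meridians are conjugate to $x$, so (a) follows.

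**Step 4: proof of (b).** Let $x'$ have the same arc as $x$. Then $x'=\gamma\cdot x$ for some $\gamma\in\pi_1(\mathcal U_2)$, since $x$ itself exchanges $s_1$ and $s_2$. The arc identifies the two loops traced by $s_1$ and $s_2$ under $\gamma$.

We can carry a double point of $Z_\lambda$ around any loop of $X$ while staying in the smooth part of $\Delta$. Indeed, the pairs with just one double point form a dense open set in a projective bundle over $\mathbb P(TX)$. This gives $\delta\in\pi_1(\mathcal U_2)$ which fixes $x$ and has the same image as $\gamma$ in $\pi_1(X)^2$. By (1), $x'=\gamma\delta^{-1}\cdot x$ lies in $M$. So (b) holds for $(x,y)$. It also holds for $(y,x)$, because conjugation by $xyx$ exchanges $x$ and $y$.

Any pair of meridians sharing one endpoint is conjugate to a pair $(x,y')$ with common endpoint $s_2$. Meridians avoiding $s_1,s_2$ commute with $x$, and they realize all arcs between the remaining points. Conjugating by at most two of them, we give $y'$ the arc of $y$. Then $y'=x^{2k}yx^{-2k}$, so the pair is conjugate to $(x,y)$. ∎

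#### 2.4.5. The epimorphism

By the Lefschetz theorem, a punctured tubular neighbourhood of $H$ carries $\pi_1(X)$, so the meridian of $H$ is central. Since $S$ is simply connected, $\pi_1(X)$ is cyclic (compare [No]).

Number the points of $Z_\lambda$, and choose meridians $x_i$ with endpoints $i,i+1$. Choose a meridian $x_1'$ whose arc differs from that of $x_1$ by a generator of $\pi_1(X)$. Label the arcs from $1$ to $2$ by this cyclic group, so that $x_1$ and $x_1'$ have labels $0$ and $1$.

Conjugation by a meridian with label $i$ changes label $j$ to $2i-j$. So $\langle x_1,x_1'\rangle$ contains meridians with every label. By Proposition 2.9(b), the group $\langle x_1',x_1,\dots,x_{n-1}\rangle$ contains all meridians with endpoints $1,2$. It maps onto $\mathrm{Sym}_n$, so it is $G$.

Put
$$x'_{i+1}=(x_ix_{i+1})x_i'(x_ix_{i+1})^{-1},\qquad w_i=x_i^{-1}x_i',\qquad \zeta=x_1'^2x_1^{-2}.$$
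We check that $\sigma_i\mapsto x_i,\ u_i\mapsto w_i,\ \eta\mapsto\zeta$ respects (M1). The relations of $\widetilde B_n$, and those with $|i-j|\ge2$, follow directly from Proposition 2.9.

To see that $\zeta$ is central, let $p,y,r$ be meridians with endpoints $\{1,2\},\{2,3\},\{2,4\}$. Then $z=prp^{-1}$ has endpoints $\{1,4\}$, and $r=zpz^{-1}$. Since $z$ commutes with all meridians with endpoints $\{2,3\}$, we get $y^{p^2}=y^{r^2}$, whatever $p$ is. So $\zeta$ commutes with $y$, and likewise with every meridian having exactly one endpoint in $\{1,2\}$. It also commutes with those having none, and these two kinds generate $G$. Hence $\zeta$ is central, and $x_i'^2=\zeta x_i^2$ for all $i$.

Now write $a=x_i,\ b=x_{i+1},\ w=w_i,\ t=w_{i+1}$, so that $t^{ab}=w$. The equation $(aw)^2=\zeta a^2$ and its analogue for $b$ give
$$w^a=w^{-1}\zeta,\qquad t^b=t^{-1}\zeta .$$
By the braid relations, $ab^2a=\zeta^{-1}a(bt)^2a$ commutes with both $b$ and $bt$. Hence $w^{ba}=t^{ab^2a}=t$. The braid relations for $(aw,b)$ and $(bt,a)$ now read
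$$w^b=w^{ba}w=tw,\qquad t^a=t^{ab}t=wt .$$
Finally, $w=t^{ab}=(wt)^b=twt^{-1}\zeta$, so $[t,w]=\zeta^{-1}$. Symmetrically $[w,t]=\zeta^{-1}$, whence $\zeta^2=1$. This proves Theorem 2.4, and with it Theorem 2.3. ∎

## 3. A non simply connected example

Suppose we drop the Convention and allow any union of planes. As in the formal definition of [FT], call a vertex interior when it belongs to two triangles of the graph of double lines.

**Proposition 3.1.** *In this generality Theorem 2.3 is false.*

*Proof.* Let $E$ be a plane cubic, and take the Segre embedding of $E\times E\times\mathbb P^2$. Degenerate $E$ to the coordinate triangle and apply the staircase Gröbner degeneration [St]. This gives a family $Y_t$ whose central fibre is the Stanley–Reisner scheme of a 4-manifold with boundary, say with $d$ components.

Let $z_0$ be a general form of degree $k$, and let $z_1,\dots,z_4$ be products of $k$ general linear forms each. For general quadratic forms $q_1,q_2$ and a large integer $e$, define $S_t\subset Y_t$ by
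$$z_1z_2+t\,q_1(t^ez_0,z_1,\dots,z_4)=z_3z_4+t\,q_2(t^ez_0,z_1,\dots,z_4)=0 .$$
For small $t\ne0$ this surface is smooth by Bertini's theorem, and $b_1(S_t)=4$ by Lefschetz's theorem.

The central fibre consists of $n=4dk^2$ planes, meeting in pairs along $\ell=O(k^3)$ lines. Near a double line, away from the singular points of the limit curve, the branch curve is smooth and two-sheeted. This gives Conditions (1)–(3). Each plane contains $4k-2$ general double lines, so all vertices are interior and (4) holds.

At each of the $dk^4$ points $p$ where $z_1=\dots=z_4=0$, we have $v(p)=4$. In the local coordinates $z_i/(t^ez_0)$, the surface $S_t$ is an affine piece of a general intersection of two quadrics in $\mathbb P^4$. The rescaled projection is a general linear one, up to terms divisible by $t^e$.

Take a ball containing all the topology of the branch curve of this linear projection. Its radius, and the size of perturbation that preserves the curve's isotopy class, are controlled by fixed powers of $|t|$ (Łojasiewicz's inequality). So for large $e$ the complement of the true branch curve in this ball has the group of a $(2,2)$ complete intersection. That group is $\widetilde B_4$ by [Ro]. The ball contains all eight local points of the curve on a general line, so it carries generators of $G_p$. Hence $m\ge dk^4$, and $\ell-m\le n-1$ for large $k$.

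Suppose that $\widetilde B_n^{(2)}$ surjects onto $G$. The composite map to $\mathrm{Sym}_n$ kills the nilpotent normal subgroup of (M1), so it is the standard map up to conjugation. By [ADKY, Lemma 3.1], the rational abelianization of that subgroup is the sum of the trivial representation and two copies of the standard one. The preimage of $\mathrm{Sym}_{n-1}$ therefore has first Betti number at most $3$. But it surjects onto the fundamental group of the cover of $\mathbb C^2-B$, and so onto $\pi_1(S_t)$. This contradicts $b_1(S_t)=4$. ∎
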